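\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\mychar}{\operatorname{char}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Maximal subgroups of division rings]{Maximal subgroups in division rings with the cardinality of their center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a noncommutative division ring with center $F$, such that $|D|=|F|$. Suppose that $D$ is locally finite over $F$, or that $F$ is uncountable and $D$ is algebraic over $F$, or that $F$ is uncountable of characteristic $0$. We prove that $D^*$, and each of its noncentral subnormal subgroups, has exactly $2^{|D|}$ conjugacy classes of maximal subgroups. This applies in particular to every noncommutative division algebra of finite dimension over its center.
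\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a noncommutative division ring, $F$ its center, and $D^*$ its multiplicative group. Much is known about the properties that a maximal subgroup of $D^*$, or of a subnormal subgroup of $D^*$, must have; see the survey \cite{HMM}, and \cite{Kh} for recent work. Much less is known about the existence of such subgroups. The difficulty is that Zorn's lemma does not apply directly to a group which is not finitely generated.

For $D$ finite dimensional over $F$, Keshavarzipour and Mahdavi-Hezavehi \cite{KM} found maximal subgroups in many cases of prime power degree. Hazrat and Wadsworth \cite[Th.~1]{HW} then showed that if $D^*$ has no maximal subgroup, then $\deg(D)$ has an odd prime factor, $F^{*2}$ is divisible, and there are noncyclic division algebras of degree $p$ over $F$ for each odd prime $p$ dividing $\deg(D)$. By the recent theorem of Belmans and Van den Bergh \cite{BV} that division algebras of degree $5$ are cyclic, such a prime is at least $7$. Apart from a geometric argument for quaternions, the method of \cite{HW} uses abelian quotients of $D^*$ and the reduced norm, and so is tied to finite dimension.

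Another line of work begins with Margulis and Soifer \cite{MS}, who constructed maximal subgroups of infinite index in finitely generated linear groups which are not virtually solvable. There are $2^{\aleph_0}$ of these, by Gelander and Meiri \cite{GM} for $\operatorname{SL}_n(\mathbb Z)$, $n\ge3$, and by Akhmedov \cite{A} in general. Gelander and Glasner \cite{GG} extended the construction to countable linear groups. Their theorem yields a maximal subgroup of $D^*$ with core $F^*$ when $D$ is finite dimensional and $F$ is countable.

Here we allow both the dimension and the cardinality of $D$ to be large, and we determine the number of maximal subgroups. As in \cite{MS,GG}, we build, by a ping-pong argument, a proper subgroup which generates the whole group together with one more element. The main task is to play ping-pong when there is no linear representation. We use instead the poles of the functions $(s-b)^{-1}$, where $b\in D$ and $s$ is a central variable, and then substitute for $s$ a suitable element of $F$. Such substitutions go back to the work of Makar-Limanov \cite{ML} and Chiba \cite{C} on free subsemigroups and subgroups of division rings with uncountable center.

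Section~\ref{criterion} gives a criterion for a group and its subnormal subgroups to have many maximal subgroups. Section~\ref{poles} contains the results on poles. We verify the criterion for uncountable centers in Section~\ref{uncountable}, and for countable locally finite division rings in Section~\ref{countable}. Together these give:

\begin{theorem}\label{main}
Let $D$ be a noncommutative division ring with center $F$, such that $|D|=|F|$. Assume one of the following:
\begin{enumerate}
\item[(i)] $D$ is locally finite over $F$.
\item[(ii)] $F$ is uncountable and $\mychar(F)=0$.
\item[(iii)] $F$ is uncountable and some nonzero inner derivation of $D$ is not surjective. The latter holds if some element of $D\setminus F$ is algebraic over $F$.
\end{enumerate}
Then every noncentral subnormal subgroup $N$ of $D^*$ has $2^{|D|}$ pairwise nonconjugate maximal subgroups with core $N\cap F^*$. They are non-normal and of infinite index.
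\end{theorem}

The number is the largest possible, since $D$ has only $2^{|D|}$ subsets. The condition $|D|=|F|$ says that $F$ is infinite and $\dim_FD\le|F|$. Thus (i) covers all noncommutative finite dimensional division algebras, so the exceptional algebras described in \cite[Th.~1]{HW} do not exist. Part (ii) requires no algebraicity at all. It applies, for instance, to every noncommutative division ring of the cardinality of the continuum whose center contains $\mathbb R$ or $\mathbb Q_p$. The cases which we do not settle are listed at the end of the paper.

Throughout, \emph{locally finite} means that each finite subset generates a finite dimensional $F$-algebra. Maximal subgroups are proper. The \emph{core} of a subgroup $M$ of $N$ is the largest normal subgroup of $N$ contained in $M$. A subset of a group is \emph{symmetric} if it is closed under inversion. Standard facts on division rings can be found in \cite{L}.

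\section{A criterion for the existence of maximal subgroups}\label{criterion}

Let $G$ be a group of infinite cardinality $\kappa$ with center $Z$, and let $\Omega$ be a symmetric subset of $G\setminus Z$. If $\kappa$ is uncountable, a \emph{small set} is a subset of $\Omega$ of cardinality less than $\kappa$. If $\kappa=\aleph_0$, we assume that $\Omega$ is given as the union of an ascending sequence of symmetric sets $\Omega_k$, and a \emph{small set} is a subset of some $\Omega_k$. In both cases finite subsets of $\Omega$ are small, and so are inverses and finite unions of small sets.

For $S\subseteq G$ and $t\in G$, let $S[t]$ be the set of all products
$$
h_0\,t^{\pm1}h_1\,t^{\pm1}\cdots h_{n-1}\,t^{\pm1}h_n,
$$
with arbitrary signs, where $n\ge1$, $h_1,\dots,h_{n-1}\in S$ and $h_0,h_n\in S\cup\{1\}$. Call a noncentral subgroup $N$ of $G$ \emph{ample} if:
\begin{enumerate}
\item[(A1)] for each small set $S$ there is $t\in N$ such that $S[t]$ is small;
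\item[(A2)] for each $y\in G\setminus Z$ and each finite $X\subseteq G$ there is $u\in N$ with $uyu^{-1}X\subseteq\Omega$.
\end{enumerate}

\begin{lemma}\label{normal}
Let $N$ be ample, and let $N_1$ be a normal subgroup of $N$ not contained in $Z$. Then $N_1$ is ample, and
\begin{equation}\label{translate}
\text{for each finite $X\subseteq G$ there is $w\in N_1$ with $wX\subseteq\Omega$.}
\end{equation}
\end{lemma}

\begin{proof}
Applying (A2) to an element of $N_1\setminus Z$ gives \eqref{translate}. In particular, there is $g\in N_1\cap\Omega$. Given a small set $S$, choose $t\in N$ as in (A1) for $S_1=S\cup\{g^{\pm1}\}$. Then $tgt^{-1}\in N_1$ and $S[tgt^{-1}]\subseteq S_1[t]$. So $N_1$ satisfies (A1).

Now let $y$ and $X$ be as in (A2). Choose $v\in N$ with $y_1=vyv^{-1}\in\Omega$, and then $w\in N_1$ with $wv(X\cup\{1\})\subseteq\Omega$. Choose $t\in N_1$ as in (A1) for $\{y_1,(wv)^{-1}\}\cup wvX$. The element $u=v^{-1}(w^{-1}t)v$ lies in $N_1$, and for $h\in X$,
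$$
uyu^{-1}h\ =\ (wv)^{-1}\,t\,y_1\,t^{-1}\,(wvh)\ \in\ \Omega. \qedhere
$$
\end{proof}

\begin{proposition}\label{many}
If $G$ is ample, then every noncentral subnormal subgroup $N$ of $G$ has $2^\kappa$ pairwise nonconjugate maximal subgroups with core $N\cap Z$. They are non-normal and of infinite index.
\end{proposition}

\begin{proof}
By Lemma~\ref{normal}, $N$ is ample. Also $N\cap\Omega$ generates $N$, by \eqref{translate} with $X=\{1,h\}$ for $h\in N$. Take $u\in N\cap\Omega$, choose $t_0\in N$ as in (A1) for $\{u\}$, and put $c=t_0u$. Then $c^k\in\Omega$ for all $k\ne0$. Call a subgroup $H$ of $N$ \emph{admissible} if
$$
S(H)\ =\ \{c^{-i}hc^j\mid h\in H,\ 0\le i,j\le6,\ \text{and $h\ne1$ or $i\ne j$}\}
$$
is small. The trivial subgroup is admissible. An admissible subgroup does not contain $c$, since $1\notin\Omega$.

Let $H$ be admissible and $g\in N\cap\Omega$. Choose $t\in N$ as in (A1) for $S=S(H)\cup\{g^{\pm1}\}$, fixing one choice for each pair $(H,g)$. Put
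\begin{equation}\label{gens}
a=tc^{-1},\qquad a'=c^3tgt^{-1}c^{-2},\qquad a''_e=c^4tc^{-5-e}\quad(e=0,1).
\end{equation}

\smallskip
\noindent{\bf Claim.} For $e=0,1$, the group $H(g,e)=\langle H,a,a',a''_e\rangle$ is admissible.

\smallskip
Each of the six letters $l=a^{\pm1},(a')^{\pm1},(a''_e)^{\pm1}$ has the form $c^{i(l)}w_l\,c^{-i(l^{-1})}$, where $w_l$ is $t^{\pm1}$ or $tg^{\pm1}t^{-1}$, and the six integers $i(l)\in\{0,\dots,6\}$ are distinct. An element $h\in H(g,e)\setminus H$ can be written as $h_0l_1h_1\cdots l_nh_n$ with $n\ge1$ and $h_k\in H$, where $h_k\neq1$ whenever $l_{k+1}$ is the formal inverse of $l_k$. The factor between $w_{l_k}$ and $w_{l_{k+1}}$ is $c^{-i(l_k^{-1})}h_kc^{i(l_{k+1})}$, which therefore lies in $S(H)$. In $c^{-i}hc^j$, the factors before $w_{l_1}$ and after $w_{l_n}$ lie in $S(H)\cup\{1\}$. Hence $S(H(g,e))\subseteq S(H)\cup S[t]$, proving the Claim.

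List $N\cap\Omega$ as $(g_\alpha)_{\alpha<\kappa}$, allowing repetitions. For each function $\eta\colon\kappa\to\{0,1\}$ define $H_0^\eta=1$ and $H^\eta_{\alpha+1}=H^\eta_\alpha(g_\alpha,\eta(\alpha))$, taking unions at limit ordinals. At a limit ordinal $\alpha<\kappa$, the set $S(H^\eta_\alpha)$ lies in $\Omega$ and has cardinality at most $|\alpha|<\kappa$. So all the $H_\alpha^\eta$ with $\alpha<\kappa$ are admissible, and their union $H^\eta$ does not contain $c$. On the other hand, \eqref{gens} shows that $\langle a,a',c\rangle$ contains $g$. Hence $\langle H^\eta,c\rangle=N$. By Zorn's lemma, $H^\eta$ lies in a subgroup $M^\eta$ of $N$ which is maximal among those not containing $c$. Any larger subgroup contains $c$ and $H^\eta$, so $M^\eta$ is a maximal subgroup of $N$.

If $\eta\ne\eta'$, consider the first ordinal at which they differ. At that step one of $M^\eta,M^{\eta'}$ receives $a''_0$ and the other receives $a''_1$. As $(a''_1)^{-1}a''_0=c$, we have $M^\eta\ne M^{\eta'}$. A subgroup has at most $\kappa$ conjugates, so the $M^\eta$ represent $2^\kappa$ conjugacy classes.

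Let $N_1$ be the core of $M=M^\eta$. If $N_1\not\subseteq Z$, then $N_1$ contains some $g_\alpha$, by \eqref{translate}. The corresponding $a'\in M$ is congruent to $c$ modulo $N_1$, which forces $c\in M$. So $N_1\subseteq Z$. If $N\cap Z\not\subseteq M$, then $N=M(N\cap Z)$; then $M$ is normal, so $M=N_1$ and $N\subseteq Z$, a contradiction. Thus $N_1=N\cap Z$. Finally, $c$ has infinite order modulo $Z$. So $M$ has infinite index, and a maximal subgroup of infinite index is not normal.
\end{proof}

We now specialize to $G=D^*$, where $D$ is a noncommutative division ring with center $F$. Fix $b\in D\setminus F$, let $C$ be its centralizer in $D$, and write
$$
\partial v\ =\ bv-vb.
$$
The derivation $\partial$ is left and right $C$-linear. For $\lambda\in F$, $x=(\lambda-b)^{-1}$ and $y\in D^*$, we have
\begin{equation}\label{conj}
(xyx^{-1})^{\pm1}\ =\ y^{\pm1}+x\,\partial(y^{\pm1}).
\end{equation}

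\begin{lemma}\label{reduction}
Suppose we are given an $F$-subspace $W$ of $D$, a finite set $\Theta\subseteq D^*$, and a set $\Omega^+\subseteq D^*\setminus F^*$. Let $\Omega=\{h\in D^*\mid h,h^{-1}\in\Omega^+\}$, with small sets as above. Then $D^*$ is ample if the following hold.
\begin{enumerate}
\item[(a)] Given finitely many pairs $g,g'\in D^*$, there is $u\in D^*$ such that $gug'\notin W$ and $gu^{-1}g'\notin W$ for all these pairs.
\item[(b)] Given finitely many triples $\alpha,\beta,\gamma\in D$ with $\Theta\beta\cap W=\varnothing$ and $\gamma\notin W$, there is $\lambda\in F$ such that $\alpha+\beta(\lambda-b)^{-1}\gamma\in\Omega^+$ for all these triples.
\item[(c)] For each small symmetric set $S$ there is $\sigma\in\Omega$ such that the set $\sigma^{-1}S\sigma\cup S\sigma\cup\sigma^{-1}S$ is small.
\item[(d)] For each small symmetric set $S$ there is $\tau\in D^*$ such that the products $h_0\tau^{\pm1}h_1\cdots\tau^{\pm1}h_n$, with $n\ge1$ and all $h_i\in S$, form a small set.
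\end{enumerate}
\end{lemma}

\begin{proof}
For (A1), we may assume $S$ symmetric. Take $\sigma$ as in (c), and take $\tau$ as in (d) for the set $\sigma^{-1}S\sigma\cup S\sigma\cup\sigma^{-1}S\cup\{\sigma^{\pm1}\}$. Then $S[\sigma\tau\sigma^{-1}]$ is small.

For (A2), the conjugates of $y$ generate $D$ as a division ring, by the Cartan--Brauer--Hua theorem \cite[\S13]{L}. So we may assume that $y\notin C$. By (a), there is $u$ such that none of
$$
\theta u,\quad \partial(y)u^{-1}g,\quad \theta g^{-1}u,\quad \partial(y^{-1})u^{-1}\qquad(\theta\in\Theta,\ g\in X)
$$
lies in $W$. By \eqref{conj}, the element $(ux)y(ux)^{-1}g$ and its inverse have the form $\alpha+\beta x\gamma$, with $\alpha$ independent of $\lambda$, and with $(\beta,\gamma)$ equal to $(u,\partial(y)u^{-1}g)$ and $(g^{-1}u,\partial(y^{-1})u^{-1})$ respectively. Now apply (b).
\end{proof}

\section{Rational functions with a pole at $b$}\label{poles}

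In this section $E$ is any division ring, $b\in E^*$, and $C_E$ is the centralizer of $b$ in $E$. Let $R=E[s]$, where $s$ is a central variable, let $K=E(s)$ be its division ring of quotients, and let $x=(s-b)^{-1}$. We write $\equiv$ for congruence modulo the additive subgroup $R$ of $K$, and $\partial v=bv-vb$ for $v\in K$.

For $v\in E$, let $\rk(v)$ be the rank of the infinite matrix with entry $b^jvb^i$ in row $i$ and column $j$, for $i,j\ge0$. This is the left rank of the rows, the right rank of the columns, and the supremum of the sizes of invertible square submatrices. In particular, \emph{$\rk(v)$ does not change when $E$ is enlarged}. The next lemma is in the spirit of Lam's theory of Vandermonde matrices \cite{LV}.

\begin{lemma}\label{rank}
The right $C_E$-space spanned by the $b^jv$ and the left $C_E$-space spanned by the $vb^i$ both have dimension $\rk(v)$. If $\rk(v)=\infty$, then each of these two families is linearly independent.
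\end{lemma}

\begin{proof}
A relation $\sum_jb^jvc_j=0$ with $c_j\in C_E$ gives $\sum_jb^jvb^ic_j=0$ for all $i$. Conversely, suppose some columns are right dependent over $E$. Take a relation $(c_j)$ among them of minimal support, with one coefficient equal to $1$. Then $(bc_j-c_jb)$ is a relation of smaller support. So all $c_j\in C_E$, and row $0$ gives $\sum_j b^jvc_j=0$. The rows are treated symmetrically. Finally, a dependence among the $b^jv$ makes their span finite dimensional, and likewise for the $vb^i$.
\end{proof}

Make $E$ into a right $R$-module by $v\circ\sum_ir_is^i=\sum_ib^ivr_i$. Then
\begin{equation}\label{action}
xvr\ \equiv\ x(v\circ r)\qquad\text{and}\qquad v\circ(s-b)=\partial v\qquad(v\in E,\ r\in R).
\end{equation}
This module is simple, and its endomorphisms are the left multiplications by elements of $C_E$. So the Jacobson density theorem gives:
\begin{equation}\label{density}
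\begin{gathered}
\text{if $v_k\notin C_Ev_0+\dots+C_Ev_{k-1}$, then there is $r\in R$}\\
\text{with $v_j\circ r=\delta_{jk}$ for $0\le j\le k$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{length}
If $u_1,\dots,u_k\in E$ are right independent over $C_E$, then the classes of $u_1x,\dots,u_kx$ generate a right $R$-submodule of $K/R$ of length $k$.
\end{lemma}

\begin{proof}
By \eqref{action}, this submodule is the image of the homomorphism $E^k\to K/R$ given by $(v_i)\mapsto\sum u_ixv_i+R$. A nonzero kernel would contain a simple submodule, hence a nonzero vector $(c_i)$ with all $c_i\in C_E$. Then $(\sum u_ic_i)x\in R$, so $\sum u_ic_i=0$, a contradiction.
\end{proof}

\begin{lemma}\label{notexact}
Let $f=\alpha+\beta x\gamma$, where $\alpha,\beta,\gamma\in E$ and $\rk(\beta)=\rk(\gamma)=\infty$. Then $f\notin\partial K$.
\end{lemma}

\begin{proof}
For $z\in K$, let $\ell(z)$ be the length of the right $R$-module $(zR+R)/R$. The function $\ell$ is finite, subadditive, and unchanged by left or right multiplication by elements of $E^*$. Suppose $f=\partial z$. For $k\ge1$ put
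$$
z_k\ =\ b^kz-zb^k\ =\sum_{i+j=k-1}b^ifb^j\ \equiv\sum_{i+j=k-1}b^i\beta\,x\,\gamma b^j.
$$
Then $\ell(z_k)\le2\ell(z)$. The $\gamma b^j$ are left independent over $C_E$, so by \eqref{action} and \eqref{density}, $z_kR+R$ contains $b^i\beta x$ for each $i<k$. Lemmas~\ref{rank} and~\ref{length} give $\ell(z_k)\ge k$. This is impossible for large $k$.
\end{proof}

\begin{proposition}\label{product}
Let $w=f_1\cdots f_n$, where $n\ge1$ and $f_i=\alpha_i+\beta_ix\gamma_i$ with $\alpha_i,\beta_i,\gamma_i\in E$. Let $\theta\in E$, and suppose that
$$
\rk(\theta\beta_1)=\rk(\gamma_n)=\infty\qquad\text{and}\qquad\gamma_i\beta_{i+1}\notin\partial E\quad(1\le i<n).
$$
Then $\rk(\theta w)=\rk(\theta\,\partial w)=\infty$.
\end{proposition}

\begin{proof}
We first show by induction on $n$, without using the hypothesis on $\theta\beta_1$, that for each $k\ge0$ there is $r\in R$ with
\begin{equation}\label{isolate}
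wb^jr\ \equiv\ \delta_{jk}\,\beta_1x\qquad(0\le j\le k).
\end{equation}
For $n=1$, apply \eqref{density} to the elements $\gamma_1b^j$. For $n>1$, there are $r'\in R$ and $q_j\in R$ with $f_2\cdots f_nb^jr'=q_j+\delta_{jk}\beta_2x$. By \eqref{action},
$$
wb^jr'(s-b)\ =\ f_1\big(q_j(s-b)+\delta_{jk}\beta_2\big)\ \equiv\ \beta_1xv_j,
$$
where $v_j=\partial(\gamma_1\circ q_j)+\delta_{jk}\gamma_1\beta_2$. The left $C_E$-space $\partial E$ contains $v_0,\dots,v_{k-1}$ but not $v_k$. So \eqref{density} gives $r''$ with $v_j\circ r''=\delta_{jk}$, and $r=r'(s-b)r''$ satisfies \eqref{isolate}.

Put $\beta=\theta\beta_1$, and let $z$ be $\theta w$ or $\theta\,\partial w$. For each $k$ there is $r\in R$ with
\begin{equation}\label{isolate2}
zb^jr\ \equiv\ \pm\delta_{jk}\,\beta x\qquad(0\le j\le k).
\end{equation}
Indeed, use \eqref{isolate} for $k$ in the first case and for $k+1$ in the second.

Suppose $\rk(z)$ is finite. By Lemma~\ref{rank}, applied in $K$, there is a relation $\sum_{j\le k}c_jzb^j=0$ in which $c_k\ne0$ and all $c_j\in K$ commute with $b$. The left ideal $\{q\in R\mid qc_j\in R\text{ for all }j\}$ is nonzero and is stable under conjugation by $b$, so its monic generator commutes with $b$. Multiplying by this generator, we may assume that all $c_j\in R$. Then \eqref{isolate2} gives $c_k\beta x\in R$, and hence $c_kb^i\beta x\in R$ for all $i$. Thus the module $c_k^{-1}R/R$, which has finite length, contains the classes of all the $b^i\beta x$. As $\rk(\beta)=\infty$, this contradicts Lemma~\ref{length}.
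\end{proof}

\section{Division rings with uncountable center}\label{uncountable}

The aim of this section is the following theorem.

\begin{theorem}\label{thmuncountable}
Let $D$ be a noncommutative division ring with uncountable center $F$, such that $|D|=|F|$. Suppose there is $b\in D\setminus F$ for which $\partial D\ne D$, or for which some element of $D$ has infinite rank. Then $D^*$ is ample for a suitable set $\Omega$.
\end{theorem}

We first note that this covers cases (ii) and (iii) of Th.~\ref{main}.

\begin{lemma}\label{cases}
Let $b\in D\setminus F$. If $b$ is algebraic over $F$, then $\partial D\ne D$. If $\mychar(F)=0$ and $\partial D=D$, then some element of $D$ has infinite rank.
\end{lemma}

\begin{proof}
If $b$ is algebraic, then $D$ has right dimension $[F(b):F]$ over $C$ \cite[\S15]{L}. Since $\partial$ is $C$-linear and not injective, it is not surjective.

Now suppose $\mychar(F)=0$ and $\partial z=1$. Then $\partial(z^k)=kz^{k-1}$ for all $k\in\mathbb Z$. Repeated application of $\partial$ shows that $1,z,z^2,\dots$ are right independent over $C$. Hence so are all the integral powers of $z$. The right $C$-span of the $b^jz^{-1}$ is stable under $\partial$, so it contains all negative powers of $z$. Thus $\rk(z^{-1})=\infty$.
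\end{proof}

Fix $D$ and $b$ as in Th.~\ref{thmuncountable}. We define the data for Lemma~\ref{reduction} in two cases.

\medskip
\noindent{\bf Case A}: \emph{some $v_0\in D$ has infinite rank.} Put $a=v_0bv_0^{-1}$, and choose $d_0\in D$ commuting with neither $a$ nor $b$. Put $\theta_\pm=v_0^{-1}(ad_0^{\pm1}-d_0^{\pm1}a)$, and
\begin{gather*}
W=\{v\in D\mid\rk(v)<\infty\},\qquad\Theta=\{\partial(d_0),\partial(d_0^{-1}),\theta_+,\theta_-\},\\
\Omega^+=\{h\in D\mid\theta h\notin W\text{ and }\theta\,\partial h\notin W\text{ for all }\theta\in\Theta\}.
\end{gather*}

\noindent{\bf Case B}: \emph{all ranks are finite, and $\partial D\neq D$.} Choose $d_0\in D\setminus C$, and put
\begin{equation}\label{dataB}
\begin{gathered}
W=\partial D,\qquad\Theta=\{\partial(d_0),\partial(d_0^{-1})\},\\
\Omega^+=\{h\in D\mid\theta h\notin W\text{ for all }\theta\in\Theta\}.
\end{gathered}
\end{equation}

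In both cases $W$ is a proper $F$-subspace of $D$, and $\Omega^+$ is disjoint from $F$ and stable under multiplication by $F^*$.

We need more information in Case B. By Lemma~\ref{rank}, $D$ is then a union of finite dimensional $\partial$-stable right $C$-spaces. Fitting's lemma gives $D=D_0\oplus D_1$, where $D_0=\bigcup_k\ker\partial^k$ and $\partial$ is bijective on $D_1$. Choose $z\in D_0\setminus\partial D$, and let $m\ge1$ be least with $\partial^mz=0$. Multiplying $z$ on the right by an element of $C^*$, we may assume $\partial^{m-1}z=1$. Since $\ker\partial=C$, we have $\dim_C\ker\partial^k\le k$ for all $k$. So $z,\partial z,\dots,\partial^{m-1}z$ form a base of $\ker\partial^m$. If $\ker\partial^{m+1}$ were larger, $\partial$ would map it onto $\ker\partial^m$, contrary to the choice of $z$. Hence $D_0=\ker\partial^m$. Define a right $C$-linear map
$$
\pi\colon D\to C,\qquad\pi|_{D_0}=\partial^{m-1},\quad\pi|_{D_1}=0.
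$$
Its kernel is $\partial D$. The same argument applies to each division subring $E$ containing $b$ and $z$, since ranks in $E$ agree with ranks in $D$. It gives $E=E_0\oplus E_1$ with $E_i\subseteq D_i$, and
\begin{equation}\label{absolute}
\pi(E)=C_E,\qquad E\cap\partial D=\partial E.
\end{equation}

For the rest of this section, $E$ denotes a division subring of $D$ with $|E|<|F|$, containing $b$, $d_0$, and $v_0$ or $z$ as the case may be. Every subset of $D$ of cardinality less than $|F|$ lies in such a subring. Call $\lambda\in F$ \emph{generic} over $E$ if no nonzero polynomial in $E[s]$ vanishes at $\lambda$. Such elements exist, as a nonzero polynomial has only finitely many roots in $F$. If $\lambda$ is generic, then so is $\lambda^{-1}$, and $s\mapsto\lambda$ defines an isomorphism of $E(s)$ onto a division subring $E(\lambda)$ of $D$. We also view $E(s)$ as a subring of $E((s))$.

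\begin{lemma}\label{deform}
Let $\lambda$ be generic over $E$, and let $w\in E(s)\cap E[[s]]$. If $w(0)\notin W$, then $w(\lambda)\notin W$. If $w(0)\in\Omega$, then $w(\lambda)\in\Omega$.
\end{lemma}

\begin{proof}
In Case A, we have $\rk(w)\ge\rk(w(0))$, since a square matrix over $E[[s]]$ which is invertible modulo $s$ is invertible. In Case B, if $w(\lambda)\in\partial D$, then $w\in\partial(E(s))$ by \eqref{absolute} for $E(\lambda)$. Comparing constant terms of Laurent series gives $w(0)\in\partial E$. This proves the first assertion. For the second, $w$ is a unit of $E[[s]]$, and we apply the first assertion to the elements $\theta w^{\pm1}$ and, in Case A, $\theta\,\partial(w^{\pm1})$.
\end{proof}

\begin{lemma}\label{words}
Let $\lambda$ be generic over $E$, let $x=(\lambda-b)^{-1}$, and let $f_i=\alpha_i+\beta_ix\gamma_i$ for $1\le i\le n$, with $\alpha_i,\beta_i,\gamma_i\in E$. Suppose that $\Theta\beta_1\cap W=\varnothing$, that $\gamma_n\notin W$, and that $\gamma_i\beta_{i+1}\notin\partial E$ for $i<n$. Then $f_1\cdots f_n\in\Omega^+$.
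\end{lemma}

\begin{proof}
In Case A this is Prop.~\ref{product}. In Case B put $\eps=\lambda-b$, which is a central indeterminate over $C_E$. Let $\mathcal O\subseteq C$ be the ring of the $\eps$-adic valuation of $C_E(\eps)$, and let $\Lambda$ be the right $\mathcal O$-submodule of $D$ generated by $E$. Then $E\Lambda\subseteq\Lambda$ and $\pi(\Lambda)\subseteq\mathcal O$. For $v\in D$ we have $(\lambda-b)v=v\eps-\partial v$. Hence
$$
xv\ =\ \sum_{i=0}^{m-1}(\partial^iv)\,\eps^{-i-1}\qquad\text{for }v\in E_0.
$$
An element $v\in E_1$ lies in a finite dimensional right $C_E$-space on which $\partial$ acts by an invertible matrix $A$. Since $\eps I-A$ is invertible over $\mathcal O$, we have $xv\in\Lambda$. By right $\mathcal O$-linearity, it follows that
$$
f_i\,v\,\eps^m-\beta_i\,\pi(\gamma_iv)\ \in\ \Lambda\eps\qquad\text{for all }v\in\Lambda.
$$
Start with $v=1$ and apply this for $i=n,\dots,1$. We find that for $\theta\in\Theta$,
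$$
\pi(\theta f_1\cdots f_n)\,\eps^{mn}\ \in\ \pi(\theta\beta_1)\,\pi(\gamma_1\beta_2)\cdots\pi(\gamma_{n-1}\beta_n)\,\pi(\gamma_n)\ +\ \mathcal O\eps.
$$
By \eqref{absolute}, the product on the right is a nonzero element of $C_E$. So $\theta f_1\cdots f_n\notin\ker\pi=W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmuncountable}]
We check the conditions of Lemma~\ref{reduction}. In each step, $E$ is taken to contain all the elements given so far.

(a) Since $F$ is infinite, there is $u_0$ outside the finitely many proper subspaces $g^{-1}W(g')^{-1}$. Take $\mu$ generic over $E$, and put $u=u_0+\mu u_0^{-1}$. Then $\mu u^{-1}=(u_0^{-1}+\mu^{-1}u_0)^{-1}$. Lemma~\ref{deform}, applied with $\mu$ and with $\mu^{-1}$, gives $gu^{\pm1}g'\notin W$.

(b) This is Lemma~\ref{words} with $n=1$.

(c) We may assume that there is some $u\in S$, since (a) and (b) already imply (A2), and hence $\Omega\neq\varnothing$. Take $\mu$ generic over $E$, and put $\sigma=1+\mu u$. By Lemma~\ref{deform}, the elements $\sigma^{-1}h\sigma$, $h\sigma$ and $\sigma^{-1}h$ lie in $\Omega$ for $h\in S$. The same lemma, applied with $\mu^{-1}$, shows that $\sigma=\mu(u+\mu^{-1})\in\Omega$.

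(d) We first find a division subring $E'\supseteq E$ with $|E'|<|F|$, and a nonzero $d\in E'$, such that
\begin{equation}\label{junction}
\partial(d^{\pm1})\,h\ \notin\ W\cup\partial E'\qquad\text{for all }h\in S.
\end{equation}
In Case B, take $E'=E$ and $d=d_0$. In Case A, take $\mu$ generic over $E$, and put $E'=E(\mu)$ and $d=(\mu-a)^{-1}d_0(\mu-a)$. As in \eqref{conj},
$$
d^{\pm1}\ =\ d_0^{\pm1}+v_0(\mu-b)^{-1}\theta_\pm.
$$
As a power series in $\mu^{-1}$, the element $\partial(d^{\pm1})h$ has constant term $\partial(d_0^{\pm1})h\notin W$. So it is not in $W$, by Lemma~\ref{deform}. Moreover,
$$
\partial(d^{\pm1}h)-\partial(d^{\pm1})h\ =\ d^{\pm1}\partial h\ =\ d_0^{\pm1}\partial h+v_0(\mu-b)^{-1}(\theta_\pm\partial h).
$$
Both $v_0$ and $\theta_\pm\partial h$ have infinite rank. By Lemma~\ref{notexact}, the right side is not in $\partial E'$. This proves \eqref{junction}.

Now take $\lambda$ generic over $E'$, and put $x=(\lambda-b)^{-1}$ and $\tau=xdx^{-1}$. By \eqref{conj},
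$$
\tau^{\pm1}h\ =\ d^{\pm1}h+x\,\partial(d^{\pm1})h.
$$
So a product $w=h_0\tau^{\pm1}h_1\cdots\tau^{\pm1}h_n$ with all $h_i\in S$ has the form $f_1\cdots f_n$, where $\beta_1=h_0$, $\beta_i=1$ for $i>1$, and $\gamma_i=\partial(d^{\pm1})h_i$. By \eqref{junction} and Lemma~\ref{words} for $E'$, we have $w\in\Omega^+$. Since $w^{-1}$ is a product of the same kind, $w\in\Omega$. There are at most $|S|+\aleph_0<|D|$ such products, so they form a small set.
\end{proof}

\section{Countable locally finite division rings}\label{countable}

A countable center need not contain generic elements. In their place we use elements of $F$ which are close to $b$ for an absolute value. The choice of an absolute value to produce contraction follows the idea of Tits \cite{T}.

\begin{theorem}\label{thmcountable}
Let $D$ be a countable noncommutative division ring which is locally finite over its center $F$. Then $D^*$ is ample for a suitable set $\Omega=\bigcup_k\Omega_k$.
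\end{theorem}

By the Noether--Jacobson theorem \cite[\S15]{L}, there is $b\in D\setminus F$ separable over $F$. Let $L=F(b)$, which is a central subfield of $C$. Note that $F$ is not algebraic over a finite field. Otherwise each finite subset of $D$ would lie in a finite subring, and $D$ would be commutative by Wedderburn's theorem.

\begin{lemma}\label{absval}
There is a nonarchimedean absolute value $|\cdot|$ on $L$, nontrivial on $F$, for which $b$ is a limit of elements of $F$.
\end{lemma}

\begin{proof}
Let $F_0$ be an infinite finitely generated subfield of $F$ containing the coefficients of the minimal polynomial of $b$. Then $F_0$ is a finite separable extension of the quotient field $k_0$ of a ring $A$ which is either $\mathbb Z$ or a polynomial ring in one variable over a field. Write $F_0(b)=k_0(\omega)$, where the minimal polynomial $P$ of $\omega$ has coefficients in $A$.

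The polynomial $P$ has a root modulo infinitely many primes of $A$. Indeed, if $P(0)\ne0$ and $q$ is a nonempty product of primes, then $P(P(0)q^n)/P(0)$ is congruent to $1$ modulo $q$ and is a nonunit for large $n$. Choose such a prime not dividing the discriminant of $P$. By Hensel's lemma, $F_0(b)$ embeds over $k_0$ into the corresponding completion of $k_0$. This gives an absolute value on $F_0(b)$ for which $k_0$ is dense. Extend it to $L$.
\end{proof}

\begin{lemma}\label{norm}
There is an ultrametric norm on the $L$-space $C$ such that $\|1\|=1$ and $\|cc'\|\le\|c\|\,\|c'\|$ for all $c,c'\in C$.
\end{lemma}

\begin{proof}
Write $C$ as the union of a chain $L=C_0\subseteq C_1\subseteq\cdots$ of finite dimensional division algebras over $L$. Suppose we have such a norm on $C_n$, equivalent to the maximum norm for an $L$-base. Choose a left $C_n$-base $(v_i)$ of $C_{n+1}$, and give $\sum c_iv_i$ the length $\max\|c_i\|$. Define the norm of $c\in C_{n+1}$ to be the operator norm of left multiplication by $c$ with respect to this length. This norm is ultrametric and submultiplicative, and extends the norm on $C_n$. It is equivalent to a maximum norm for an $L$-base, since this is true of the operator norm on $\operatorname{End}_L(C_{n+1})$. Now take the union.
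\end{proof}

The norm need not be multiplicative. However, $c^{-1}=1+(1-c)c^{-1}$ shows that
\begin{equation}\label{inverse}
\text{if $c\in C$ and $\|c-1\|<1$, then $c\ne0$ and $\|c^{-1}\|\le1$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmcountable}]
The right $C$-space $D$ is finite dimensional. Left multiplication by $b$ is annihilated by the minimal polynomial of $b$ over $F$, of which $b\in L$ is a simple root. Hence $D=C\oplus\partial D$. Let $\pi\colon D\to C$ be the projection. Choose $d_0\in D\setminus C$, and define $W$, $\Theta$ and $\Omega^+$ by \eqref{dataB}.

Take a right $C$-base $(v_i)$ of $D$ consisting of $1$ and a base of $\partial D$, and put $\|\sum v_ic_i\|=\max\|c_i\|$. Then $\|vc\|\le\|v\|\,\|c\|$ for $c\in C$, with equality for $c\in L$, and every right $C$-linear map is bounded.

Let $\lambda\in F$, $\eps=\lambda-b\in L^*$ and $x=(\lambda-b)^{-1}$. By Lemma~\ref{absval}, $|\eps|$ can be made arbitrarily small. Left multiplication by $\lambda-b$ is the map $v\mapsto v\eps-\partial v$. Since $\partial$ is invertible on $\partial D$, this map has an inverse on $\partial D$ which is bounded uniformly for small $|\eps|$. On $C$, left multiplication by $x$ is multiplication by $\eps^{-1}$. So for fixed $\alpha,\beta,\gamma\in D$ there is a constant $A$ such that, for small $|\eps|$,
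\begin{equation}\label{estimate}
\big\|(\alpha+\beta x\gamma)\,v\,\eps-\beta\,\pi(\gamma v)\big\|\ \le\ A\,|\eps|\,\|v\|\qquad\text{for all }v\in D.
\end{equation}

For integers $k\ge2$, put
\begin{align*}
U_k&=\{vc\mid v\in D,\ \|v-1\|\le1/k,\ c\in C^*\},\\
B_k&=\{v\in D\mid\pi(\theta v)\ne0\text{ and }\|v\,\pi(\theta v)^{-1}\|\le k\text{ for all }\theta\in\Theta\},\\
\Omega_k&=\{h\in D^*\mid hU_k\subseteq B_k\text{ and }h^{-1}U_k\subseteq B_k\}.
\end{align*}
The sets $U_k$ and $B_k$ are stable under right multiplication by $C^*$. The $\Omega_k$ form an ascending sequence of symmetric sets, contained in $\Omega$ because $1\in U_k$. Conversely, let $h\in\Omega^+$ and $\theta\in\Theta$. As $v\to1$, we have $\pi(\theta hv)\pi(\theta h)^{-1}\to1$. So by \eqref{inverse}, $hv\,\pi(\theta hv)^{-1}$ is defined and bounded for $v$ near $1$. Thus $hU_k\subseteq B_k$ for large $k$, and $\Omega=\bigcup_k\Omega_k$.

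We now check the conditions of Lemma~\ref{reduction}. For $u_0\in D^*$ and $u_1\in D$, the coordinates of $(u_0+\mu u_1)^{\pm1}$ in the finite dimensional algebra $F[u_0,u_1]$ are rational functions of $\mu$, regular at $0$. Hence, for each sign and each $F$-subspace $W'$ of $D$,
\begin{equation}\label{zariski}
u_0^{\pm1}\notin W'\quad\Longrightarrow\quad(u_0+\mu u_1)^{\pm1}\notin W'\ \text{ for almost all }\mu\in F.
\end{equation}
Here ``almost all'' means all but finitely many.

(a) Take $u=u_0+\mu u_0^{-1}$ as in Section~\ref{uncountable}, and use \eqref{zariski} in place of Lemma~\ref{deform}.

(b) By \eqref{estimate} with $v=1$, the element $\pi(\theta(\alpha+\beta x\gamma))\,\eps$ tends to $\pi(\theta\beta)\pi(\gamma)\ne0$ as $|\eps|\to0$. So any $\lambda$ close enough to $b$ will do.

(c) Let $S\subseteq\Omega_k$. As before, (a) and (b) show that there is $u\in\Omega$. By \eqref{zariski}, $\sigma=1+\mu u=\mu(u+\mu^{-1})$ lies in $\Omega$ for almost all $\mu\in F^*$. There is a constant $A'$ with $\|\sigma v-v\|\le A'|\mu|\,\|v\|$ for all $v$. For small $|\mu|$, left multiplication by $\sigma$ is therefore an isometry, and $\sigma^{-1}$ satisfies the same inequality. So $\sigma^{\pm1}U_k\subseteq U_k$ for small $|\mu|$. Next let $v\in B_k$ and $\theta\in\Theta$, and scale $v$ so that $\pi(\theta v)=1$ and $\|v\|\le k$. For small $|\mu|$, independently of $v$, we have $\|\sigma^{\pm1}v\|\le k$ and $\|\pi(\theta\sigma^{\pm1}v)-1\|<1$. So \eqref{inverse} gives $\sigma^{\pm1}B_k\subseteq B_k$. It follows that $\sigma^{-1}S\sigma\cup S\sigma\cup\sigma^{-1}S\subseteq\Omega_k$.

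(d) Let $S\subseteq\Omega_k$, and put $\tau=xd_0x^{-1}$. Fix a sign, and let $\theta=\partial(d_0^{\pm1})$, so that $\tau^{\pm1}=d_0^{\pm1}+x\theta$. Scale $v\in B_k$ so that $\pi(\theta v)=1$ and $\|v\|\le k$. Then \eqref{estimate} gives $\|\tau^{\pm1}v\eps-1\|\le Ak|\eps|$. So for $\lambda$ close enough to $b$, both $\tau$ and $\tau^{-1}$ map $B_k$ into $U_k$. The elements of $S$ map $U_k$ into $B_k$. Hence each product $h_0\tau^{\pm1}h_1\cdots\tau^{\pm1}h_n$ with all $h_i\in S$ maps $U_k$ into $B_k$, as does its inverse. All these products therefore lie in $\Omega_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $F$ is uncountable, then in each of the three cases $D^*$ is ample, by Lemma~\ref{cases} and Th.~\ref{thmuncountable}. Otherwise $D$ is countable and locally finite, and $D^*$ is ample by Th.~\ref{thmcountable}. Now apply Prop.~\ref{many}.
\end{proof}

\begin{corollary}
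Let $D$ be as in Th.~\ref{main}, and let $D'$ be the derived group of $D^*$. Then the Frattini subgroup of $D^*$ is $F^*\cap\bigcap_pD^{*p}D'$, where $p$ runs over all primes.
\end{corollary}

\begin{proof}
A maximal subgroup which does not contain $F^*$ is normal. So by Th.~\ref{main}, the intersection of the non-normal maximal subgroups is $F^*$. The normal maximal subgroups have prime index, and those of index $p$ intersect in $D^{*p}D'$.
\end{proof}

\begin{remark}
When $|D|=|F|$ is uncountable, Th.~\ref{thmuncountable} leaves one case untreated: $\mychar(F)>0$, every nonzero inner derivation of $D$ is surjective, and every element has finite rank with respect to every $b\in D^*$. Our arguments also do not apply when $|D|>|F|$, or when $D$ is countable and not locally finite. Finally, the subgroups constructed here are not normal, so the question of when $D^*$ has a normal maximal subgroup, studied in \cite{HW}, is not affected.
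\end{remark}

\begin{thebibliography}{HMM}

\bibitem[A]{A} A. Akhmedov, {\it A note on maximal subgroups of countable groups}, arXiv:2609.25365.

\bibitem[BV]{BV} P. Belmans, M. Van den Bergh, {\it Division algebras of degree 5 are cyclic}, arXiv:2612.05994.

\bibitem[C]{C} K. Chiba, {\it Free subgroups and free subsemigroups of division rings}, J. Algebra, {\bf 184} (1996), 570--574.

\bibitem[GG]{GG} T. Gelander, Y. Glasner, {\it Countable primitive groups}, Geom. Funct. Anal., {\bf 17} (2008), 1479--1523.

\bibitem[GM]{GM} T. Gelander, C. Meiri, {\it Maximal subgroups of $\operatorname{SL}(n,\mathbb Z)$}, arXiv:1511.05767.

\bibitem[HMM]{HMM} R. Hazrat, M. Mahdavi-Hezavehi, M. Motiee, {\it Multiplicative groups of division rings}, arXiv:1302.0596.

\bibitem[HW]{HW} R. Hazrat, A. R. Wadsworth, {\it On maximal subgroups of the multiplicative group of a division algebra}, J. Algebra, {\bf 322} (2009), 2528--2543.

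\bibitem[KM]{KM} T. Keshavarzipour, M. Mahdavi-Hezavehi, {\it On the non-triviality of $G(D)$ and the existence of maximal subgroups of $\operatorname{GL}_1(D)$}, J. Algebra, {\bf 285} (2005), 213--221.

\bibitem[Kh]{Kh} H. V. Khanh, {\it An example of a non-commutative division ring with abelian maximal subgroups}, arXiv:2611.29601.

\bibitem[L$_1$]{LV} T.-Y. Lam, {\it A general theory of Vandermonde matrices}, Exposition. Math., {\bf 4} (1986), 193--215.

\bibitem[L$_2$]{L} T.-Y. Lam, {\it A First Course in Noncommutative Rings}, second ed., Springer-Verlag, New York, 2001.

\bibitem[ML]{ML} L. Makar-Limanov, {\it On free subsemigroups of skew fields}, Proc. Amer. Math. Soc., {\bf 91} (1984), 189--191.

\bibitem[MS]{MS} G. A. Margulis, G. A. Soifer, {\it Maximal subgroups of infinite index in finitely generated linear groups}, J. Algebra, {\bf 69} (1981), 1--23.

\bibitem[T]{T} J. Tits, {\it Free subgroups in linear groups}, J. Algebra, {\bf 20} (1972), 250--270.

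\end{thebibliography}
\end{document}
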